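\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mthm}[thm]{Main Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\nn{\mathbb N}
\def\zz{\mathbb Z}
\def\qq{\mathbb Q}
\def\rr{\mathbb R}
\def\cF{\mathcal F}
\def\cD{\mathcal D}
\def\cB{\mathcal B}
\def\cR{\mathcal R}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\Ga{\Gamma}
\def\ve{\varepsilon}
\def\vp{\varphi}

\begin{document}

\title[A short proof of the Garrabrant--Pak theorem]
{A short proof of the Garrabrant--Pak theorem\\ on irrational tiles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Garrabrant and Pak proved that three classes of integer sequences are equal:
counting functions of tilings by irrational tiles of unit height, diagonals
of $\nn$-rational generating functions, and binomial multisums. We give a
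short self-contained proof, in which each of their three inclusions is
reversed. We also show that their convention $\binom{-1}{0}=1$ cannot be
dropped.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

\noindent
Tilings of a long strip by tiles with rational sides are a textbook
application of the transfer-matrix method, and their generating functions
(GFs) are rational, see e.g.~\cite[\S4.7]{Sta}. Garrabrant and Pak~\cite{GP}
found that much more can happen when the sides are irrational. Their first
example uses two rectangles of height~$1$ and lengths $\frac12\pm\al$, where
$0<\al<\frac12$ is irrational. A tiling of $[1\times n]$ must contain $n$
copies of each, so the number of tilings is
$$
\binom{2n}{n}\,=\,[x^ny^n]\,\frac{1}{1-x-y}\,.
$$
Thus one sequence appears as a number of tilings, as a binomial coefficient,
and as a diagonal. Their main theorem says that these three descriptions
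always come together.

\begin{mthm}[{\cite[Theorems 1.2, 1.3 and 3.4]{GP}}]\label{t:main}
For a function $f:\nn\to\nn$, the following are equivalent.
\begin{enumerate}
\item[(i)] There are $\ve\in\rr$ and a finite set $T$ of tiles of height~$1$,
such that $f(n)$ is the number of tilings of $[1\times(n+\ve)]$ with~$T$, for
all $n\in\nn$.
\item[(ii)] There is an $\nn$-rational {\rm GF} $F(x_1,\ldots,x_k)$, such that
$f(n)=[x_1^n\cdots x_k^n]\,F$ for all $n\in\nn$.
\item[(iii)] There are affine functions $\al_i,\be_i$ with integer
coefficients, such that
$$
f(n)\,=\,\sum_{v\in\zz^d}\,\prod_{i=1}^r\binom{\al_i(v,n)}{\be_i(v,n)}
\qquad\text{for all } n\in\nn.
$$
\end{enumerate}
\end{mthm}

The only earlier proof we know is the original one, which takes up
Sections~5--8 of~\cite{GP}. It follows the cycle
(i)~$\Rightarrow$~(iii)~$\Rightarrow$~(ii)~$\Rightarrow$~(i). We go around the
other way, and each implication then rests on one observation.

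\smallskip

(i)~$\Rightarrow$~(ii). \ The lengths of the tiles can be replaced by finitely
many rational approximations, used simultaneously. We keep the fractional parts
of the running totals in a finite memory, and record their integer parts by the
variables~$x_i$.

\smallskip

(ii)~$\Rightarrow$~(iii). \ We use induction on the expression for~$F$, applied
to all powers $F^j$ at once. The induction step is the binomial theorem.

\smallskip

(iii)~$\Rightarrow$~(i). \ A multisum counts walks in an explicit graph,
subject to linear equations. We pad these walks to a common length, and then
combine the equations into a single real equation with positive coefficients.

\smallskip

The argument uses no result of~\cite{GP} without proof, and needs nothing
beyond elementary linear algebra and plane geometry. Sections~\ref{s:def}
and~\ref{s:three} contain the definitions and the translation of tilings into
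walks. The three implications are proved in
Sections~\ref{s:FD}--\ref{s:BF}. In Section~\ref{s:fin} we compare the two
proofs, say where the ingredients come from, and answer a question
from~\cite{GP} about~$\binom{-1}{0}$.

\section{Definitions and notation}\label{s:def}

\subsection{Basic notation}
We write $\nn=\{0,1,2,\ldots\}$ and $x^m=x_1^{m_1}\cdots x_k^{m_k}$. The
coefficient of $x^m$ in a power series $F$ is denoted $[x^m]\,F$; it is zero if
some $m_i<0$. All \emph{affine functions} have integer coefficients.

As in~\cite{GP}, the binomial coefficient $\binom ab$ has its usual value for
$0\le b\le a$, we set $\binom{-1}{0}=1$, and $\binom ab=0$ for all other
integers $a,b$. Equivalently, for $p,q\in\zz$,
\begin{equation}\label{e:binom}
\binom{p+q-1}{q}\,=\,
\begin{cases}
\#\{(t_1,\ldots,t_p)\in\nn^p \,:\, t_1+\ldots+t_p=q\} & \text{if } p,q\ge0,\\
0&\text{otherwise.}
\end{cases}
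\end{equation}

\subsection{Tilings}
A \emph{tile} is a closed region of height~$1$ in the plane, bounded by a
simple closed polygonal curve with horizontal and vertical edges. Tiles are
considered up to translation. A \emph{tiling} of the rectangle
$[1\times a]=[0,a]\times[0,1]$ with a set of tiles~$T$ is a decomposition of
the rectangle into translates of tiles from~$T$ with disjoint interiors. There
is one (empty) tiling when $a=0$, and none when $a<0$.

\subsection{Graphs}
Graphs are finite and directed, and may have loops and multiple edges.
A \emph{walk} is a sequence of edges, each of which starts where the previous
one ends. There is one empty walk at each vertex. A walk from $o$ to~$o$ is
called a \emph{closed walk at~$o$}. A real function $w$ on the edges is
extended to walks by $w(e_1\ldots e_\ell)=w(e_1)+\ldots+w(e_\ell)$.

\section{Three classes of functions}\label{s:three}

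\subsection{The main theorem restated}
The set $\cR_k$ of \emph{$\nn$-rational} GFs is the smallest subset of
$\nn[[x_1,\ldots,x_k]]$ which contains $0,x_1,\ldots,x_k$, is closed under sums
and products, and contains $1/(1-F)$ whenever it contains~$F$ and the constant
term of $F$ is zero. Since $1=1/(1-0)$, all monomials are in~$\cR_k$.

Let $\cF$, $\cD$ and $\cB$ be the classes of functions $f:\nn\to\nn$ which
satisfy (i), (ii) and~(iii), respectively. Their elements are called \emph{tile
counting functions}, \emph{diagonals of $\nn$-rational functions}, and
\emph{binomial multisums}. The only restriction on the sum in~(iii) is that it
is finite for every $n\in\nn$. Main Theorem~\ref{t:main} follows from the
inclusions
$$
\cF\,\subseteq\,\cD\,\subseteq\,\cB\,\subseteq\,\cF,
$$
which are Lemmas~\ref{l:FD}, \ref{l:DB} and~\ref{l:BF}.

\subsection{Tilings as walks}
The shapes of the tiles enter only through the next lemma.

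\begin{lemma}\label{l:walks}
A function $f$ is in~$\cF$ if and only if there are a graph $\Ga$ with positive
real edge weights~$w(e)$, a vertex~$o$, and $\ve\in\rr$, such that $f(n)$ is
the number of closed walks $\ga$ at~$o$ with $w(\ga)=n+\ve$, for all $n\in\nn$.
\end{lemma}

\begin{proof}
Consider a tiling of a rectangle with~$T$. Through the interior of each tile,
draw an arc from the bottom of the rectangle to its top. These arcs order the
tiles from left to right. No tile can cross the arc of another, so the region
between two consecutive arcs is covered by the two corresponding tiles. Hence
each tile in the tiling is the part of the strip between two polygonal paths
from bottom to top, its \emph{left} and \emph{right sides}, and the right side
of each tile is the left side of the next.

Discard the tiles of~$T$ which occur in no tiling of a rectangle. The vertices
of~$\Ga$ are the vertical unit segment~$o$ and the sides of the remaining
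tiles, up to translation. Each tile gives an edge from its left side to its
right side, whose weight is the length of the bottom of the tile. Reading from
left to right is a bijection between tilings of $[1\times a]$ and closed walks
at~$o$ of weight~$a$.

Conversely, let $\Ga$, $w$ and $o$ be given. Subdivide each edge into two edges
of half the weight. This does not change~$f$, and now an edge is determined by
its start and its end. Assign distinct numbers $\delta_u\ge0$ to the vertices,
all smaller than every weight, with $\delta_o=0$. To an edge $e$ from $u$
to~$u'$ assign the tile
$$
\bigl([0,\,w(e)]\times[0,\tfrac12]\bigr)\,\cup\,
\bigl([\delta_u,\,w(e)+\delta_{u'}]\times[\tfrac12,1]\bigr),
$$
see Figure~\ref{f:tile}. Its left and right sides are steps of width $\delta_u$
and~$\delta_{u'}$, and its bottom has length~$w(e)$. Thus the tiles are
distinct, two of them fit together exactly when their edges are consecutive,
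and only $o$ gives a vertical side. So tilings of $[1\times a]$ again
correspond to closed walks at~$o$ of weight~$a$.
\end{proof}

\begin{figure}[hbt]
\centering
\begin{tikzpicture}[scale=1.5]
\draw[fill=gray!20]
 (0,0)--(2,0)--(2,.5)--(2.7,.5)--(2.7,1)--(.4,1)--(.4,.5)--(0,.5)--cycle;
\node[below] at (1,0) {$w(e)$};
\node[above] at (.18,.5) {$\delta_u$};
\node[below] at (2.38,.5) {$\delta_{u'}$};
\end{tikzpicture}
\caption{The tile of an edge $e$ from $u$ to $u'$.}
\label{f:tile}
\end{figure}

\section{Tile counting functions are diagonals of $\nn$-rational functions}
\label{s:FD}

\begin{lemma}\label{l:FD}
$\cF\subseteq\cD$.
\end{lemma}

We first recall why walks have $\nn$-rational GFs, and then remove the
irrational numbers.

\subsection{Walks with monomial labels}
Suppose that the edges of a graph are labelled by monomials $x^m$, where
$m\in\nn^k$. The \emph{label} of a walk is the product of the labels of its
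edges.

\begin{lemma}[Kleene]\label{l:kleene}
If no nonempty closed walk has label~$1$, then for all vertices $s,t$, the sum
of the labels of the walks from $s$ to~$t$ is in~$\cR_k$.
\end{lemma}

\begin{proof}
For a set $U$ of vertices, let $W^U_{st}$ be the sum of the labels of the
nonempty walks from $s$ to~$t$ whose intermediate vertices lie in~$U$. Then
$W^\varnothing_{st}$ is a finite sum of monomials. For $u\notin U$, cutting a
walk at its intermediate visits to~$u$ gives
$$
W^{U\cup\{u\}}_{st}\,=\,W^U_{st}\,+\,W^U_{su}\,\frac{1}{1-W^U_{uu}}\,W^U_{ut}\,,
$$
and $W^U_{uu}$ has constant term zero by assumption. By induction on $|U|$, all
$W^U_{st}$ are in~$\cR_k$. Take $U$ to be the set of all vertices, and add~$1$
if $s=t$.
\end{proof}

\subsection{Rational approximations}

\begin{lemma}\label{l:approx}
Let $L\subset\rr$ be a $\qq$-vector space of finite dimension~$k$ which
contains~$1$, and let $X\subset L$ be a finite set of positive numbers. Then
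there is an injective $\qq$-linear map $\vp:L\to\qq^k$, such that
$\vp(1)=(1,\ldots,1)$ and $\vp(a)$ has positive coordinates for all $a\in X$.
\end{lemma}

\begin{proof}
Take a basis $1,\theta_2,\ldots,\theta_k$ of~$L$, and two rational numbers
$s_j\ne t_j$ near each~$\theta_j$. Define $\vp=(\vp_1,\ldots,\vp_k)$ by
$$
\vp_i(1)=1,\qquad
\vp_i(\theta_j)=\begin{cases} t_j&\text{if } j=i,\\ s_j&\text{if } j\ne i.\end{cases}
$$
For fixed $a\in L$, we have $\vp_i(a)\to a$ as all $s_j,t_j\to\theta_j$. So if
the approximations are close enough, every $\vp_i$ is positive on~$X$. For
$i\ge2$, the number $\vp_i(a)-\vp_1(a)$ is $t_i-s_i$ times the coefficient of
$\theta_i$ in~$a$. Thus $\vp(a)=0$ implies $a\in\qq$, and then $a=\vp_1(a)=0$.
\end{proof}

\subsection{Proof of Lemma~\ref{l:FD}}\label{ss:carry}
Let $f\in\cF$, and take $\Ga,w,o,\ve$ from Lemma~\ref{l:walks}. Apply
Lemma~\ref{l:approx} to the set $X$ of weights and the span $L$ of
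$X\cup\{1,\ve\}$. For an edge~$e$ and a walk~$\ga$, let
$$
z_e=\vp\bigl(w(e)\bigr),\qquad y_0=\vp(-\ve),\qquad
y_\ga=\vp\bigl(w(\ga)-\ve\bigr).
$$
Thus $y_\ga$ is obtained from $y_0$ by adding the positive vectors $z_e$
along~$\ga$. Since $\vp$ is injective, $f(n)$ is the number of closed walks
$\ga$ at~$o$ with $y_\ga=(n,\ldots,n)$. In other words, $f$ is the diagonal of
$$
F\,=\,\sum_\ga\,x^{y_\ga},
$$
where the sum is over the closed walks $\ga$ at~$o$ with $y_\ga\in\nn^k$. We
show that $F\in\cR_k$.

For $y\in\qq^k$, define the \emph{carry} $\kappa(y)\in\nn^k$ by applying
$t\mapsto\max\{0,\lfloor t\rfloor\}$ to each coordinate, and define the
\emph{remainder} $\rho(y)=y-\kappa(y)$. Note that $\rho(y)=0$ if and only if
$y\in\nn^k$. If $z$ has nonnegative coordinates, then
\begin{equation}\label{e:carry}
\kappa(y+z)=\kappa(y)+\kappa\bigl(\rho(y)+z\bigr),\qquad
\rho(y+z)=\rho\bigl(\rho(y)+z\bigr).
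\end{equation}
Indeed, this is trivial in a coordinate where $y$ is negative, and in the other
coordinates it is the usual rule for integer and fractional parts.

Let $N$ be a common denominator of $y_0$ and all~$z_e$, and choose $M\ge0$ so
that all coordinates of $y_0$ are at least~$-M$. The finite set
$Y=\frac1N\zz^k\cap[-M,1)^k$ contains $0$ and~$\rho(y_0)$, and is closed under
the maps $y\mapsto\rho(y+z_e)$. Form a graph whose vertices are the pairs
$(u,y)$, with $u$ a vertex of~$\Ga$ and $y\in Y$. For each edge $e$ from $u$
to~$u'$ in~$\Ga$ and each $y\in Y$, it has an edge
$$
(u,y)\,\longrightarrow\,\bigl(u',\,\rho(y+z_e)\bigr)
\qquad\text{with label}\quad x^{\kappa(y+z_e)}.
$$
An edge with label~$1$ increases every coordinate of~$y$, so no nonempty closed
walk has label~$1$.

Each walk $\ga$ in~$\Ga$ from $o$ to a vertex~$u$ lifts to a unique walk
starting at $(o,\rho(y_0))$. By~\eqref{e:carry} and induction on the length,
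the lift ends at $(u,\rho(y_\ga))$ and has label
$x^{\kappa(y_\ga)-\kappa(y_0)}$. Therefore $F$ is $x^{\kappa(y_0)}$ times the
sum of the labels of the walks from $(o,\rho(y_0))$ to~$(o,0)$. By
Lemma~\ref{l:kleene}, we have $F\in\cR_k$. \qed

\section{Diagonals of $\nn$-rational functions are binomial multisums}
\label{s:DB}

\begin{lemma}\label{l:DB}
$\cD\subseteq\cB$.
\end{lemma}

We prove a stronger statement, which is better suited to induction.

\subsection{Coefficients of powers}
Call $g:\zz^s\to\nn$ a \emph{multisum} if
$$
g(u)\,=\,\sum_{v\in\zz^d}\,\prod_{i=1}^r\binom{\al_i(v,u)}{\be_i(v,u)}
\qquad\text{for all } u\in\zz^s,
$$
where $\al_i,\be_i$ are affine. Since all terms are nonnegative, such sums can
be multiplied out and rearranged freely. So multisums are closed under
products, under affine substitutions, and under summation over some of the
variables, provided the result is finite.

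For $F\in\cR_k$, $j\in\zz$ and $m\in\zz^k$, let
$$
c_F(j,m)\,=\,[x^m]\,F^j\quad\text{if } j\ge0,\qquad\qquad
c_F(j,m)\,=\,0\quad\text{if } j<0.
$$
Here $F^0=1$ for every $F$, including $F=0$.

\begin{lemma}\label{l:powers}
For every $F\in\cR_k$, the function $c_F:\zz^{k+1}\to\nn$ is a multisum.
\end{lemma}

\begin{proof}
We use induction on the construction of~$F$. Note that $\binom0a$ is the
indicator of $a=0$, and $\binom aa$ is the indicator of $a\ge0$. Hence
$$
c_0(j,m)=\binom0j\prod_{i=1}^k\binom{0}{m_i},\qquad
c_{x_1}(j,m)=\binom jj\binom{0}{m_1-j}\prod_{i=2}^k\binom{0}{m_i},
$$
and similarly for $x_2,\ldots,x_k$. For the three operations, we have
\begin{align*}
c_{FG}(j,m)\,&=\,\sum_{u\in\zz^k}c_F(j,u)\,c_G(j,m-u),\\
c_{F+G}(j,m)\,&=\,\sum_{i\in\zz}\,\sum_{u\in\zz^k}\binom ji\,c_F(i,u)\,c_G(j-i,m-u),\\
c_{1/(1-F)}(j,m)\,&=\,\sum_{i\in\zz}\binom{j+i-1}{i}\,c_F(i,m).
\end{align*}
For $j\ge0$, these follow by taking the coefficient of $x^m$ in
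$$
(FG)^j=F^jG^j,\quad\
(F+G)^j=\sum_{i=0}^j\binom ji F^iG^{j-i},\quad\
\frac{1}{(1-F)^j}=\sum_{i\ge0}\binom{j+i-1}{i}F^i.
$$
The last expansion holds for $j=0$ as well, by~\eqref{e:binom}. For $j<0$,
every summand vanishes: in the first formula because $c_F(j,u)=0$, in the
second because $i<0$ or $j-i<0$, and in the third by~\eqref{e:binom}. The
closure properties of multisums complete the induction.
\end{proof}

\subsection{Proof of Lemma~\ref{l:DB}}
The diagonal of $F\in\cR_k$ is $c_F\bigl(1,(n,\ldots,n)\bigr)$. By
Lemma~\ref{l:powers}, this is an affine substitution into a multisum. \qed

\section{Binomial multisums are tile counting functions}\label{s:BF}

\begin{lemma}\label{l:BF}
$\cB\subseteq\cF$.
\end{lemma}

Fix $f\in\cB$, written as in~(iii). Let $S$ be the set of
$(v,n)\in\zz^d\times\nn$ for which the term
$\prod_i\binom{\al_i(v,n)}{\be_i(v,n)}$ is nonzero. We write $|v|$ for the
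Euclidean norm.

\subsection{A linear bound}

\begin{lemma}\label{l:bound}
There is $C\in\nn$ such that $|v|\le C(n+1)$ for all $(v,n)\in S$.
\end{lemma}

\begin{proof}
The $i$-th factor is nonzero when $0\le\be_i\le\al_i$ or
$(\al_i,\be_i)=(-1,0)$, and only then. So $S$ is the set of integer points in a
union of $2^r$ polyhedra of the form $\{z\in\rr^{d+1}:Az\ge b\}$, with $A$ and
$b$ integral. If the lemma fails, one of these polyhedra contains integer
points $z_t=(v_t,n_t)$, $t=1,2,\ldots$, with $|v_t|/(n_t+1)\to\infty$. A limit
point of $z_t/|v_t|$ has the form $(u,0)$, where $u\ne0$ and $A(u,0)\ge0$.

The inequalities in $A(u,0)\ge0$ which hold with equality define a rational
subspace of~$\rr^d$. Rational points are dense in it, and a small move within
it preserves the strict inequalities. So we may take $u\ne0$ to be rational,
and after scaling, integral. Then $(v_1+ju,\,n_1)\in S$ for all $j\in\nn$. This
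contradicts $f(n_1)<\infty$.
\end{proof}

\subsection{Proof of Lemma~\ref{l:BF}}\label{ss:BF}
By Lemma~\ref{l:bound}, after substituting $v_j-C(n+1)$ for each~$v_j$, we may
assume that
\begin{equation}\label{e:box}
0\,\le\,v_1,\ldots,v_d\,\le\,2C(n+1)\qquad\text{for all } (v,n)\in S.
\end{equation}

Construct a graph~$\Ga$ as in Figure~\ref{f:graph}. Start with a directed cycle
through the vertices $o,a_0,\ldots,a_d,b_1,\ldots,b_r$, and put a loop at
each~$a_j$. For each~$i$, add a vertex~$b_i'$ with a loop, and the two edges
$b_i\to b_i'$ and $b_i'\to b_i$.

\begin{figure}[hbt]
\centering
\begin{tikzpicture}[->,>=stealth,
  vx/.style={circle,draw,inner sep=1pt,minimum size=6.5mm}]
\node[vx] (o) at (0,0) {$o$};
\node[vx] (a0) at (1.7,0) {$a_0$};
\node[vx] (a1) at (3.4,0) {$a_1$};
\node[vx] (b1) at (5.1,0) {$b_1$};
\node[vx] (b2) at (6.8,0) {$b_2$};
\node[vx] (c1) at (5.1,1.3) {$b_1'$};
\node[vx] (c2) at (6.8,1.3) {$b_2'$};
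\path (o) edge (a0) (a0) edge (a1) (a1) edge (b1) (b1) edge (b2)
 (b2) edge[bend left=22] (o)
 (a0) edge[loop above] (a0) (a1) edge[loop above] (a1)
 (b1) edge[bend left] (c1) (c1) edge[bend left] (b1) (c1) edge[loop above] (c1)
 (b2) edge[bend left] (c2) (c2) edge[bend left] (b2) (c2) edge[loop above] (c2);
\end{tikzpicture}
\caption{The graph $\Ga$ for $d=1$ and $r=2$.}
\label{f:graph}
\end{figure}

For a closed walk $\ga$ at~$o$, let $\ell$ be its number of edges. Let $h$,
$v_j$, $p_i$ and $q_i$ be the numbers of times it uses the edge $o\to a_0$, the
loop at~$a_j$, the edge $b_i\to b_i'$ and the loop at~$b_i'$, respectively. We
continue to write $v=(v_1,\ldots,v_d)$; the loop at $a_0$ serves as padding.
If $h=1$, then
\begin{equation}\label{e:length}
\ell\,=\,v_0\,+\,(d+r+2)\,+\,\sum_{j=1}^d v_j\,+\,\sum_{i=1}^r(2p_i+q_i).
\end{equation}
To specify a walk with $h=1$ and given $v_j,p_i,q_i\ge0$, we distribute the
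$q_i$ loops at $b_i'$ among the $p_i$ trips from $b_i$ to~$b_i'$, for each~$i$.
By~\eqref{e:binom}, the number of such walks is
\begin{equation}\label{e:count}
\prod_{i=1}^r\binom{p_i+q_i-1}{q_i}.
\end{equation}

We claim that for a large enough integer $K\ge1$ and all $n\in\nn$, exactly
$f(n)$ closed walks at~$o$ satisfy
\begin{equation}\label{e:system}
\ell=K(n+1),\quad h=1,\quad p_i+q_i-1=\al_i(v,n),\quad q_i=\be_i(v,n)
\quad(1\le i\le r).
\end{equation}
Indeed, given $(v,n)$, equations \eqref{e:system} and~\eqref{e:length}
determine all $p_i$, $q_i$ and~$v_0$, and they turn \eqref{e:count} into the
term of $f(n)$ indexed by~$v$. So there are no such walks if $(v,n)\notin S$.
If $(v,n)\in S$, we need only check that all the parameters are nonnegative.
This holds for $v_1,\ldots,v_d$ by~\eqref{e:box}, and for $p_i,q_i$
by~\eqref{e:binom}. By~\eqref{e:box}, these numbers are at most a constant
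times $n+1$, so a single large $K$ gives $v_0\ge0$ on all of~$S$. This proves
the claim.

It remains to replace \eqref{e:system} by one equation. The quantities
$\ell,h,v_j,p_i,q_i$ are sums over the edges of~$\ga$. So the system can be
written as
$$
\lambda_t(\ga)\,=\,\mu_t\,n+\nu_t\qquad(0\le t\le 2r+1),
$$
where $\mu_t,\nu_t\in\zz$ and $\lambda_t$ is an integer function on the edges.
We list $\ell=K(n+1)$ first, so that $\lambda_0(e)=1$ for all~$e$, and
$\mu_0=\nu_0=K$. For a real transcendental number~$\xi$, let
$$
\mu=\sum_t\mu_t\,\xi^t,\qquad
w(e)=\frac1\mu\sum_t\lambda_t(e)\,\xi^t,\qquad
\ve=\frac1\mu\sum_t\nu_t\,\xi^t.
$$
As $\xi\to0$, we have $\mu\to K$, $w(e)\to1/K$ and $\ve\to1$. Fix $\xi$ so
small that all these numbers are positive. Then
$$
\mu\,\bigl(w(\ga)-n-\ve\bigr)\,=\,
\sum_t\bigl(\lambda_t(\ga)-\mu_t\,n-\nu_t\bigr)\,\xi^t.
$$
The right side is an integer polynomial evaluated at~$\xi$, so it vanishes only
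if all its coefficients do. Thus $\ga$ satisfies~\eqref{e:system} if and only
if $w(\ga)=n+\ve$, and $f\in\cF$ by Lemma~\ref{l:walks}. This proves
Lemma~\ref{l:BF}, and with it Main Theorem~\ref{t:main}. \qed

\section{Final remarks}\label{s:fin}

\subsection{}
Here is what the change of direction saves. In~\cite[\S5]{GP}, the binomial
coefficients come from a decomposition of closed walks into irreducible cycles.
One has to show that there are finitely many of these and that their
multiplicities are well defined, count the ways to reassemble them, and
parametrize a lattice of multiplicities. The three identities in the proof of
Lemma~\ref{l:powers} take the place of all this. The third of them also shows
where the convention $\binom{-1}{0}=1$ comes from.

In~\cite[\S7--8]{GP}, a multisum is first expressed as a coefficient of
$x_1^{cn}\cdots x_k^{cn}$. This is converted to a true diagonal by a structural
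induction which splits the variables, and the value at $n=0$ is then corrected
using closure properties of~$\cD$. The carries in \S\ref{ss:carry} give a true
diagonal directly, for all $n\ge0$. Finally, we never have to build a network
from an $\nn$-rational GF, as in~\cite[Lemma~6.2]{GP}; we use only the converse,
Lemma~\ref{l:kleene}.

\subsection{}
Several ingredients are due to Garrabrant and Pak. The two halves of
Lemma~\ref{l:walks} are in~\cite[Lemma~5.2 and \S6.2]{GP}, where the weights
are areas. The idea of imposing several equations by means of rationally
independent lengths is also theirs. Lemma~\ref{l:bound} is a version
of~\cite[Lemma~7.5]{GP}; our proof is shorter, but ends with the same rational
ray. The graph in Figure~\ref{f:graph} and the shift in~\eqref{e:box} are close
in spirit to the product of GFs in~\cite[\S8.3]{GP}.

Lemma~\ref{l:kleene} is the counting form of one half of Kleene's
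theorem~\cite{Kle}, and its proof is the recursion of McNaughton and
Yamada~\cite{MY}. Storing remainders in the states of a finite automaton is a
standard device. So is the passage between coefficients of rational functions
and binomial sums by the binomial theorem, see e.g.~\cite{Ego}.

\subsection{}
Bostan, Lairez and Salvy~\cite[Theorem~3.5]{BLS} proved an analogue of
$\cB=\cD$ over a field of characteristic zero, for a larger class of binomial
sums and for diagonals of arbitrary rational power series. Both classes allow
subtraction, so their result does not give Main Theorem~\ref{t:main}. See
also~\cite{Mel} for an account of the Garrabrant--Pak theorem in the context of
rational diagonals.

Walks subject to linear conditions, as in~\eqref{e:system}, are the runs of the
\emph{Parikh automata} of Klaedtke and Rue\ss~\cite{KR}. Bostan, Carayol,
Koechlin and Nicaud~\cite{BCKN} count such runs by Hadamard products of
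rational series, and deduce that the GFs of weakly-unambiguous Parikh automata
are $D$-finite.

\subsection{}
The introduction of~\cite{GP} allows every real~$\ve$, while
\cite[\S3.1]{GP} assumes $\ve\ge0$. Our proof covers both readings, since
Section~\ref{s:FD} accepts any real~$\ve$ and Section~\ref{s:BF} produces
$\ve>0$. It also shows that every $f\in\cF$ can be obtained with tiles that are
unions of two rectangles.

\subsection{}
In~\cite[Example~3.8]{GP}, the authors ask whether the characterization of
$\cF$ by multisums remains true without the special value of $\binom{-1}{0}$.
For sums that must equal $f(n)$ at every $n\in\nn$, as in the theorem, the
answer is no.

\begin{prop}
Let $g(n)=1$ if $n$ is zero or odd, and $g(n)=0$ otherwise. Then $g\in\cF$, but
$g$ has no expression as in~{\rm(iii)} if $\binom ab$ is taken to be zero
unless $0\le b\le a$.
\end{prop}

\begin{proof}
The GF of $g$ is $1+x/(1-x^2)\in\cR_1$, so $g\in\cD=\cF$. Suppose that $g$ has
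such an expression. The set $S$ of its nonzero terms is then the set of integer
points in a single rational polyhedron $\{Az\ge b\}$, with $n\ge0$ among the
inequalities. Since $S$ is infinite, it contains points $z_t$ with
$|z_t|\to\infty$. As in the proof of Lemma~\ref{l:bound}, a limit point of
$z_t/|z_t|$ yields a nonzero vector $(u,m)\in\zz^d\times\zz$ with
$A(u,m)\ge0$. Here $m\ge0$, and $m\ne0$ because the values of $g$ are finite.
Since $g(0)=1$, there is a point $(v,0)\in S$. Then $(v+2u,2m)\in S$, which
contradicts $g(2m)=0$.
\end{proof}

\end{document}
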